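\documentclass[11pt,twoside]{amsart}

\usepackage{amsmath, amsthm, amssymb}

\newcommand{\T}{\mathbb{T}}
\newcommand{\x}{\mathcal{X}}
\newcommand{\B}{\mathcal{B}(\mathcal{X})}
\newcommand{\dm}{\,{\rm d}m}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[On the generalized Nevanlinna theorem]{On the generalized Nevanlinna theorem for operator means}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive the generalized Nevanlinna theorem of Aleman and Suciu, in full generality, by integrating a one-line inequality over the unit circle. The inequality needs no assumption on the spectrum, and it turns their asymptotic statement into an explicit bound for every power of the operator.
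\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\x$ is a nonzero complex Banach space, $\B$ is the algebra of its bounded linear operators, and $T\in\B$ is fixed. We write $\sigma(T)$ for the spectrum of $T$, $\sigma_{ap}(T)$ for its approximate point spectrum, and $m$ for normalized arclength measure on the unit circle $\T$.

Given numbers $t_{nj}\ge0$ ($n\ge1$, $j\ge0$) with
\begin{equation}\label{weights}
\sum_{j\ge0}t_{nj}=1\,,\qquad 0<\mu_n:=\sum_{j\ge1}jt_{nj}<\infty\,,
\end{equation}
the associated {\it rotated means} of $T$ and their {\it backward iterates} are
\begin{equation}\label{means}
T_{n\lambda}=\sum_{j\ge0}t_{nj}\lambda^jT^j\,,\qquad
T^{(-1)}_{n\lambda}=\sum_{k\ge0}s_{nk}\lambda^kT^k\,,\quad\text{where}\quad
s_{nk}=\frac1{\mu_n}\sum_{j>k}t_{nj}\,.
\end{equation}
These series are understood to converge in the operator norm for each $\lambda\in\T$.

A theorem of O. Nevanlinna (see [N2]) says that $\|T^n\|=o(n)$ whenever $m(\sigma(T)\cap\T)=0$ and $T$ is Kreiss bounded, that is, $(|z|-1)\|(T-zI)^{-1}\|$ is bounded for $|z|>1$. In the main theorem of their paper [AS, Theorem 4.1], A. Aleman and L. Suciu extended this to arbitrary means \eqref{means} and arbitrary growth rates. Their proof is the only one known to us. Later estimates for Kreiss bounded operators, such as those in [BM], [CCEL] and [Cu], rely on the geometry of $\x$ instead of the size of the spectrum.

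The argument in [AS] uses the growth hypothesis twice. The bound for $T_{n\lambda}$, together with the invertibility of $I-\lambda T$ almost everywhere, shows that the normalized backward iterates tend to zero almost everywhere. The bound for $T^{(-1)}_{n\lambda}$ then allows an application of the dominated convergence theorem to these functions. Our observation is that both steps can be replaced by the inequality
$$\bigl(1+\mu_nd(\lambda)\bigr)\|T^{(-1)}_{n\lambda}\|\le\|T^{(-1)}_{n\lambda}\|+\|I-T_{n\lambda}\|\,,$$
where $d(\lambda)$ is the minimum modulus of $I-\lambda T$. It is valid for every $n$ and at every point of the circle. No operator has to be inverted, and the only limit left to compute concerns one scalar function which does not depend on the means.

The original proof is already short, and we keep two of its ingredients: the identity \eqref{identity} below, and the recovery of $T^k$ as a Fourier coefficient of the backward iterate. Both ideas are taken from [AS]; the simplification concerns the rest of the argument. The minimum modulus is a classical notion (see [GT]), and quantitative estimates of powers in terms of a peripheral set go back to Nevanlinna [N1] and to O. El-Fallah and T. Ransford [FR].

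Section 2 contains the three elementary facts that we need. Section 3 gives the proof of the theorem, followed by the resolvent estimates which come with it. In Section 4 we show by an example that the constant in our bound is optimal.

\section{Preliminaries and terminology}

\subsection{The minimum modulus}
For $\lambda\in\T$ put
$$d(\lambda)=\inf_{\|x\|=1}\|x-\lambda Tx\|\,.$$
This function is Lipschitz with constant $\|T\|$, and it vanishes exactly when $\overline\lambda\in\sigma_{ap}(T)$. Since $d(\lambda)\|Ax\|\le\|(I-\lambda T)Ax\|$ for all $x\in\x$, we have
\begin{equation}\label{modulus}
d(\lambda)\|A\|\le\|(I-\lambda T)A\|\,,\qquad A\in\B\,.
\end{equation}

\subsection{The backward iterate}
By definition, $\mu_ns_{n0}=1-t_{n0}$ and $\mu_n(s_{nk}-s_{n,k-1})=-t_{nk}$ for $k\ge1$. Subtracting two convergent series term by term, we get
\begin{equation}\label{identity}
\mu_n(I-\lambda T)T^{(-1)}_{n\lambda}=I-T_{n\lambda}\,.
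\end{equation}

\subsection{Cauchy's inequality}
If $A_k\in\B$ and $F(\lambda)=\sum_{k\ge0}\lambda^kA_k$ converges on $\T$ with bounded sum, then
\begin{equation}\label{cauchy}
\|A_k\|\le\int_\T\|F(\lambda)\|\dm(\lambda)\,,\qquad k\ge0\,.
\end{equation}
To see this, multiply the series by $\overline\lambda^{\,k}$ and integrate term by term.\footnote{This is the same termwise integration as in [AS]. It is immediate for finite or uniformly convergent series, in particular for the Ces\`aro and Abel means. For series which converge only pointwise, it is justified by the theorem of du Bois-Reymond and Lebesgue [Z, Chapter IX, \S3]: {\it a trigonometric series which converges everywhere to a bounded function is the Fourier series of that function}. Apply this to $\varphi\circ F$, where $\varphi$ is a functional of norm one on $\B$ with $\varphi(A_k)=\|A_k\|$, and note that $\|F\|$ is measurable as a pointwise limit of continuous functions.}

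\section{Bounds invariant under rotations}

\subsection{The generalized Nevanlinna theorem}
Part (ii) below is Theorem 4.1 of [AS], and part (i) is the explicit bound behind it. We use the notation
$$\omega(t)=\int_\T\frac{{\rm d}m(\lambda)}{1+t\,d(\lambda)}\,,\qquad t>0\,.$$

\begin{theorem}\label{main}
Assume \eqref{weights}, and let $w_n$ be positive numbers such that
\begin{equation}\label{hyp}
\|T_{n\lambda}\|+\|T^{(-1)}_{n\lambda}\|\le w_n\,,\qquad\lambda\in\T\,.
\end{equation}

(i) For all $n\ge1$ and $k\ge0$,
\begin{equation}\label{bound}
s_{nk}\|T^k\|\le(w_n+1)\,\omega(\mu_n)\,.
\end{equation}

(ii) Suppose in addition that $\{w_n\}$ is increasing, $\mu_n\to\infty$ and $m(\sigma(T)\cap\T)=0$. Then, for any positive integers $m_1<m_2<\cdots$,
$$\|T^n\|\,\frac{\sum_{j\ge n+1}t_{m_nj}}{\sum_{j\ge1}jt_{m_nj}}=o(w_{m_n})\,,\qquad n\to\infty\,.$$
\end{theorem}

\begin{proof}
(i) By \eqref{modulus}, \eqref{identity} and \eqref{hyp},
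$$\bigl(1+\mu_nd(\lambda)\bigr)\|T^{(-1)}_{n\lambda}\|\le\|T^{(-1)}_{n\lambda}\|+\|I-T_{n\lambda}\|\le w_n+1\,.$$
Divide by $1+\mu_nd(\lambda)$ and apply \eqref{cauchy}.

(ii) As $t\to\infty$,
\begin{equation}\label{limit}
\omega(t)\le m\{d\le t^{-1/2}\}+t^{-1/2}\longrightarrow m\{d=0\}=m(\sigma_{ap}(T)\cap\T)\,,
\end{equation}
and this limit is zero by assumption. Since $w_{m_n}\ge w_1$, part (i) gives
\[w_{m_n}^{-1}s_{m_nn}\|T^n\|\le(1+w_1^{-1})\,\omega(\mu_{m_n})\to0\,.\qedhere\]
\end{proof}

\begin{remark}
Neither \eqref{bound} nor \eqref{limit} uses the spectral assumption. Thus \eqref{hyp} and $\mu_n\to\infty$ alone imply
\begin{equation}\label{limsup}
\limsup_{n\to\infty}\,\sup_{k\ge0}\frac{s_{nk}\|T^k\|}{w_n+1}\le m(\sigma_{ap}(T)\cap\T)\,.
\end{equation}
\end{remark}

\subsection{Abel means and resolvent estimates}
Let $n\ge2$ and $\rho=1-\frac1n$. The weights $t_{nj}=(1-\rho)\rho^j$ have $\mu_n=n-1$ and $s_{nk}=t_{nk}$. Hence, if $T$ has spectral radius at most one, both series in \eqref{means} are equal to
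\begin{equation}\label{abel}
A_{n\lambda}=(1-\rho)(I-\rho\lambda T)^{-1}\,.
\end{equation}

\begin{corollary}\label{resolvent}
Suppose that $T$ has spectral radius at most one and that
$$\|(T-zI)^{-1}\|\le\frac{u(|z|)}{|z|-1}\,,\qquad|z|>1\,,$$
where $u$ is positive and nonincreasing on $(1,\infty)$. Then
$$\|T^n\|\le12\,n\,u\Bigl(\frac n{n-1}\Bigr)\,\omega(n-1)\,,\qquad n\ge2\,.$$
\end{corollary}

\begin{proof}
Letting $|z|\to\infty$ shows that $u\ge1$, while the choice $z=(\rho\lambda)^{-1}$ gives $\|A_{n\lambda}\|\le u(1/\rho)$. So \eqref{bound} applies with $w_n=2u(1/\rho)$, and $w_n+1\le3u(1/\rho)$. Take $k=n$ and note that $s_{nn}=\frac1n(1-\frac1n)^n\ge\frac1{4n}$.
\end{proof}

When $m(\sigma(T)\cap\T)=0$ we recover [AS, Corollary 4.3], whose case of constant $u$ is Nevanlinna's theorem. Moreover, a lower bound for $d$ now produces a rate. For instance, let $T$ be Kreiss bounded and suppose that, for some $\alpha>1$,
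$$\|(T-zI)^{-1}\|\le C|z-1|^{-\alpha}\,,\qquad1<|z|<2\,.$$
Then $\|Tx-zx\|\ge C^{-1}|z-1|^\alpha$ for unit vectors $x$. Letting $z\to e^{-i\theta}$ we find $c>0$ with $d(e^{i\theta})\ge c|\theta|^\alpha$ for $|\theta|\le\pi$, so that
$$\omega(t)\le\frac1\pi\int_0^\infty\frac{{\rm d}\theta}{1+ct\theta^\alpha}=O(t^{-1/\alpha})\,.$$
Corollary \ref{resolvent} yields $\|T^n\|=O(n^{1-1/\alpha})$. This estimate is a part of [N1, Theorem 9], a detailed proof of which, by integration along a contour adapted to the spectrum, is given in [Ar, Section 3].

\section{An example}

Our example is modelled on that of A. L. Shields [Sh]. His condition $f'\in H^1$ is replaced here by the boundedness of the Taylor coefficients of $f'$.

\begin{proposition}
Neither \eqref{bound} nor \eqref{limsup} remains true in general if its right-hand side is multiplied by a constant smaller than $1$.
\end{proposition}

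\begin{proof}
Fix $L>0$ and let $\x$ be the Banach space of power series $f=\sum_{k\ge0}f_kz^k$ with finite norm
$$\|f\|=|f|_1+L[f]\,,\qquad|f|_1=\sum_{k\ge0}|f_k|\,,\quad[f]=\sup_{k\ge0}k|f_k|\,.$$
The Leibniz rule gives $[fg]\le[f]\,|g|_1+|f|_1[g]$, so $\x$ is a Banach algebra with $\|1\|=1$. Consequently, multiplication by $f$ has operator norm $\|f\|$.

Let $T$ be multiplication by $z$, and put $a_n=(1-\frac1n)^n$ for $n\ge2$. Then $\|T^k\|=1+Lk$, and the means \eqref{abel} satisfy
$$\|A_{n\lambda}\|=1+L\max_{k\ge0}\frac kn\Bigl(1-\frac1n\Bigr)^k=1+La_n\,.$$
Consider $T_{n\lambda}=(1-n^{-1/2})I+n^{-1/2}A_{n\lambda}$. For these means,
$$\mu_n=n^{-1/2}(n-1)\to\infty\,,\qquad T^{(-1)}_{n\lambda}=A_{n\lambda}\,,\qquad\|T_{n\lambda}\|=1+n^{-1/2}La_n\,.$$
Hence \eqref{hyp} holds with $w_n=3+L/e$ for all large $n$, and
$$\frac{s_{nn}\|T^n\|}{w_n+1}=\frac{a_n(1+Ln)}{n(4+L/e)}\longrightarrow\frac L{L+4e}\,.$$
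The limit tends to $1$ as $L\to\infty$, whereas $\omega$ and $m(\sigma_{ap}(T)\cap\T)$ never exceed $1$.
\end{proof}

The same example shows that the spectral assumption cannot be deleted from Theorem \ref{main} (ii), a fact already established in [AS, Subsection 5.3]. Note also that here $\|\frac1{n+1}\sum_{k=0}^n\lambda^kT^k\|\le1+L$ for all $n$ and all $\lambda\in\T$, so $T$ is uniformly Kreiss bounded although its powers grow linearly. Whether this can happen was asked in [AS]; it was settled earlier, with a different operator, by Jian Li and Jie Li [LL].

\bigskip

{\bf References}
\medskip

[AS] A. Aleman and L. Suciu, {\it On ergodic operator means in Banach spaces}, Integral Equations Operator Theory 85 (2016), 259--287; arXiv:1511.08929.

[Ar] L. Arnold, {\it Rates of decay for $(\alpha,\beta)$-Ritt--Kreiss operators}, preprint (2026), arXiv:2606.14323.

[BM] A. Bonilla and V. M\"uller, {\it Kreiss bounded and uniformly Kreiss bounded operators}, arXiv:1912.07931.

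[CCEL] G. Cohen, C. Cuny, T. Eisner and M. Lin, {\it Resolvent conditions and growth of powers of operators}, J. Math. Anal. Appl. 487 (2020), 124035.

[Cu] C. Cuny, {\it Resolvent conditions and growth of powers of operators on $L^p$ spaces}, arXiv:2002.06934.

[FR] O. El-Fallah and T. Ransford, {\it Extremal growth of powers of operators satisfying resolvent conditions of Kreiss--Ritt type}, J. Funct. Anal. 196 (2002), 135--154.

[GT] H. A. Gindler and A. E. Taylor, {\it The minimum modulus of a linear operator and its use in spectral theory}, Studia Math. 22 (1962), 15--41.

[LL] Jian Li and Jie Li, {\it Power growth of mean-L-stable operators on Banach spaces}, preprint (2026), arXiv:2608.09694.

[N1] O. Nevanlinna, {\it On the growth of the resolvent operators for power bounded operators}, Banach Center Publ. 38 (1997), 247--264.

[N2] O. Nevanlinna, {\it Resolvent conditions and powers of operators}, Studia Math. 145 (2001), 113--134.

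[Sh] A. L. Shields, {\it On M\"obius bounded operators}, Acta Sci. Math. (Szeged) 40 (1978), 371--374.

[Z] A. Zygmund, {\it Trigonometric Series}, Vol. I, 2nd ed., Cambridge University Press, 1959.

\end{document}
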